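\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kc}{\mathcal{C}}
\newcommand{\EW}{\tilde{W}^{\mathfrak a}}
\newcommand{\Sa}{S^{\mathfrak a}}
\newcommand{\EH}{\tilde{\mathcal H}^{\mathfrak a}}
\newcommand{\Symo}{\mathbf{1}_0}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}

\numberwithin{equation}{section}

\title{A rank one proof of the gallery formulas\\ for Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Schwer's formulas for the monomial expansion and the structure constants of Hall-Littlewood polynomials, for every reduced root datum and arbitrary parameters. Both follow from one identity for galleries starting between two neighbouring parallel hyperplanes, and this identity is checked one step at a time. No Hecke algebra, Satake isomorphism or building is used. The versions for the spherical Hecke algebra are then deduced from the defining relations of the affine Hecke algebra.
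\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix a reduced root datum $\Phi=(X,\phi,X^\vee,\phi^\vee)$ with positive roots $\phi^+$ and simple roots $\Delta$. Write $\rho$ for half the sum of the positive roots and $X^\vee_+$ for the set of dominant coweights. The Weyl group $W$ has length function $l$ and longest element $w_0$. For $\lambda\in X^\vee_+$ let $W_\lambda$ be the stabilizer, $w_\lambda$ its longest element, and $W^\lambda$ the set of shortest representatives of $W/W_\lambda$.

The $W$-invariants in the group algebra of $X^\vee$ have a basis formed by the orbit sums $m_\lambda=\sum_{\mu\in W\lambda}x^\mu$. A second basis consists of the Hall-Littlewood polynomials
\begin{equation}\label{eq:hl}
P_\lambda=\frac{1}{W_\lambda(q^{-1})}\sum_{w\in W}w\Big(x^\lambda\prod_{\beta\in\phi^+}\frac{1-q^{-1}x^{-\beta^\vee}}{1-x^{-\beta^\vee}}\Big),
\end{equation}
where $W_\lambda(q^{-1})=\sum_{w\in W_\lambda}q^{-l(w)}$. We normalize their coefficients and structure constants by
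\[
P_\lambda=\sum_{\mu\in X^\vee}q^{-\langle\rho,\lambda+\mu\rangle}L_{\lambda\mu}\,x^\mu,
\qquad
P_\lambda P_\mu=\sum_{\nu\in X^\vee_+}q^{\langle\rho,\lambda-\mu-\nu\rangle}C_{\lambda\mu}^\nu P_\nu .
\]

Schwer~\cite{Sch} computed both families with the positively folded galleries of Gaussent and Littelmann~\cite{GL05}. Such a gallery $\sigma$ has a weight, an initial direction $\iota(\sigma)$ and a final direction $\varepsilon(\sigma)$. It also carries two polynomials $L_\sigma$ and $C_\sigma$, each a product of factors $q$ and $q-1$. The definitions are recalled in section~\ref{sec:galleries}. Let $t^\lambda$ be the type of any minimal gallery from $0$ to $\lambda$.

\begin{theorem}[{\cite[theorem 1.1]{Sch}}]\label{th:monomial}
For $\lambda\in X^\vee_+$ and $\mu\in X^\vee$,
\[
L_{\lambda\mu}=q^{-l(w_\lambda)}\sum_\sigma q^{l(w_0\iota(\sigma))}L_\sigma ,
\]
where $\sigma$ runs through the positively folded galleries of type $t^\lambda$ from $0$ to $\mu$ with $\iota(\sigma)\in W^\lambda$.
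\end{theorem}

A compressed form of this formula was obtained in the affine building by Gaussent and Littelmann~\cite{GL12}. Mihalcea, Naruse and Su~\cite{MNS} recover a version of it from a Chevalley formula for motivic Chern classes.

\begin{theorem}[{\cite[theorem 1.3]{Sch}}]\label{th:product}
For $\lambda,\mu,\nu\in X^\vee_+$,
\[
C_{\lambda\mu}^\nu=q^{-l(w_\mu)}\sum_\sigma q^{l(w_0\iota(\sigma))}C_\sigma F_{\mu\nu}^{\varepsilon(\sigma)},
\]
where $\sigma$ runs through the positively folded galleries of type $t^\mu$ from $\lambda$ to $\nu$ which stay in the dominant chamber. The factor $F_{\mu\nu}^{\varepsilon(\sigma)}$, defined in~\eqref{eq:F}, lies in $\mathbb Z[q^{-1}]$ and vanishes unless $\varepsilon(\sigma)\in W_\nu W^{w_0\mu}$.
\end{theorem}

An earlier product rule, based on triangles in buildings, is due to Kapovich and Millson~\cite{KM}. Ram and Yip~\cite{RY} and Yip~\cite{Yip} use the double affine Hecke algebra to prove analogs of the two theorems for Macdonald polynomials.

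The shortest earlier proofs known to us are Schwer's and Ram's~\cite{Ram}. Both calculate in the affine Hecke algebra. To reach the polynomials~\eqref{eq:hl} they rely on the Bernstein presentation, the Satake isomorphism and Macdonald's formula for spherical functions~\cite{Mac71,NR}. The proof given here needs none of these. It does not even use that the folding rules satisfy the braid relations.

The argument is as follows. Let $G_t(A)$ be the generating function of the positively folded galleries of an arbitrary type $t$ which start at the alcove $A$. For each simple root $\alpha$ there is an operator $D_\alpha$ such that
\begin{equation}\label{eq:key}
G_t(s_\alpha A)=D_\alpha G_t(A)\qquad\text{whenever } 0\le\alpha\le1 \text{ on } A .
\end{equation}
This is proved by removing the first step of the galleries. It implies that the weighted sum over all initial directions is $W$-invariant, so the symmetrizer in~\eqref{eq:hl} only multiplies this sum by a constant. It also implies that the symmetrizer takes the same value on all initial directions. For the type $t^\lambda$ and the initial direction $1$ there is just one gallery, and theorem~\ref{th:monomial} follows. At a wall of the dominant chamber the same identity shows that, after symmetrization, a crossing can be merged with a fold. This leads to theorem~\ref{th:product}.

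Several ingredients have earlier sources. Up to normalization $D_\alpha$ is the Demazure-Lusztig operator~\cite{Lus85}, and~\eqref{eq:key} can also be deduced from the Bernstein relation and~\cite[theorem 5.5]{Sch}. Recursions of this kind, established in a group or a masure, underlie the proofs of Macdonald's formula in~\cite{BKP,BGR}. Arguments with alcoves that treat one simple root at a time occur in~\cite{Lus80,Goe,LP}. Identifying an invariant sum by symmetrizing it is the plan of Littelmann's proof of his character formula and product rule~\cite{Lit}. Our contribution is the direct verification of~\eqref{eq:key} and the deduction of both theorems from it alone.

Sections~\ref{sec:alcoves} to~\ref{sec:galleries} contain the definitions and the statements for arbitrary parameters. The proofs are in sections~\ref{sec:satake} and~\ref{sec:structure}. In section~\ref{sec:hecke} we pass to the spherical Hecke algebra and obtain \cite[theorems 4.4 and 4.10]{Sch}, together with Macdonald's formula. No result of~\cite{Sch} is assumed.

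\section{Affine Weyl group and alcoves}
\label{sec:alcoves}

This section fixes notation. For the standard facts on reflection groups we refer to~\cite{Bou}.

The group $\EW=W\ltimes X^\vee$ acts on $X^\vee\otimes\mathbb R$, with $\mu\in X^\vee$ acting by the translation $\tau_\mu$. It permutes the hyperplanes $H_{\beta,m}=\{\beta=m\}$, where $\beta\in\phi$ and $m\in\mathbb Z$. Let $\kc$ be the closed dominant chamber and let $A_f$ be the alcove on which $0\le\beta\le1$ for all $\beta\in\phi^+$. Write $\Sa$ for the set of reflections in the walls of $A_f$, and $\Omega$ for the stabilizer of $A_f$ in $\EW$.

The generalized alcoves of~\cite{Sch} are the pairs $(A(A_f),A(0))$ with $A\in\EW$. We identify such a pair with the group element $A$, and apply geometric terms to $A$ through the alcove $A(A_f)$. For instance $A$ is \emph{dominant} if this alcove lies in $\kc$. The \emph{weight} of $A=\tau_\mu w$, where $w\in W$, is $\wt(A)=\mu$, and its \emph{direction} is $w$.

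For $s\in\Sa$ the \emph{$s$-wall} of $A$ is the image under $A$ of the hyperplane fixed by $s$. Suppose it is $H_{\beta,m}$ with $\beta\in\phi^+$. Then $As=\tau_{m\beta^\vee}s_\beta A$, and no other hyperplane separates $A$ from $As$. We write $A\prec As$ if $\beta\le m$ on $A$, and $A\succ As$ otherwise. Translations preserve this relation.

Choose parameters $q_s=q^{d(s)}$, where $d:\Sa\to\mathbb N$ takes equal values on elements conjugate in $\EW$. Giving every $s$-wall the parameter $q_s$ defines a $\EW$-invariant function $H_{\beta,m}\mapsto q_{\beta,m}$. By translation invariance $q_{\beta,m+2}=q_{\beta,m}$, and
\begin{equation}\label{eq:parity}
q_{\beta,0}=q_{\beta,1}\quad\text{if $\beta$ takes an odd value on $X^\vee$.}
\end{equation}
For $A\in\EW$ let $l(A)$ be the number of hyperplanes separating $1$ from $A$, and $q_A$ the product of their parameters. Thus $q_{AB}=q_Aq_B$ when lengths add, and $q_{w_0w}=q_{w_0}q_w^{-1}$ for $w\in W$. Put $Y(q^{\pm1})=\sum_{w\in Y}q_w^{\pm1}$ for $Y\subset W$. Then $W_\lambda(q)=q_{w_\lambda}W_\lambda(q^{-1})$.

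Define a character of $X^\vee$ by
\[
q_\mu=\prod_{\beta\in\phi^+}(q_{\beta,0}\,q_{\beta,1})^{\langle\beta,\mu\rangle/4}.
\]
Its values are powers of $q^{1/2}$ by~\eqref{eq:parity}. For $\alpha\in\Delta$ we have $q_{\alpha^\vee}=(q_{\alpha,0}q_{\alpha,1})^{1/2}$, because $s_\alpha$ permutes the other positive roots $\beta$ and changes the sign of $\langle\beta,\alpha^\vee\rangle$. For equal parameters, that is $d=1$, one has $q_A=q^{l(A)}$ and $q_\mu=q^{\langle\rho,\mu\rangle}$.

Let ${}^\lambda W$ be the set of shortest representatives of $W_\lambda\backslash W$.

\begin{lemma}\label{le:dominant}
Let $\lambda\in X^\vee_+$ and $w\in W$. Then $\tau_\lambda w$ is dominant if and only if $w\in{}^\lambda W$, and in this case $q_{\tau_\lambda w}=q_\lambda^2q_w^{-1}$. The shortest element of $\tau_\lambda W$ is $n^\lambda=\tau_\lambda w_\lambda w_0$, and it is dominant.
\end{lemma}

\begin{proof}
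On $\tau_\lambda w$ a positive root $\beta$ takes values in $[k_\beta,k_\beta+1]$, where $k_\beta=\langle\beta,\lambda\rangle$ if $w^{-1}\beta>0$ and $k_\beta=\langle\beta,\lambda\rangle-1$ otherwise. All $k_\beta$ are nonnegative exactly when $w\in{}^\lambda W$. The hyperplanes separating $1$ from $\tau_\lambda w$ are then the $H_{\beta,m}$ with $1\le m\le\langle\beta,\lambda\rangle$, except for the $\tau_\lambda H_{\beta,0}$ with $w^{-1}\beta<0$. This gives the value $q_\lambda^2q_w^{-1}$. Finally $l(\tau_\lambda w)=\sum_\beta|k_\beta|$, and $w=w_\lambda w_0$ makes every $k_\beta$ nonnegative and every $|k_\beta|$ minimal.
\end{proof}

\section{Hall-Littlewood polynomials}
\label{sec:hl}

We next recall Macdonald's version of~\eqref{eq:hl} for arbitrary parameters~\cite{Mac71}. Let $\Bbbk=\mathbb Q(q^{1/2})$ and let $K$ be the fraction field of $\Bbbk[X^\vee]$. For $\beta\in\phi$ put
\[
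c_\beta=\frac{\big(1-(q_{\beta,0}q_{\beta,1})^{-1/2}x^{-\beta^\vee}\big)\big(1+(q_{\beta,1}/q_{\beta,0})^{1/2}x^{-\beta^\vee}\big)}{1-x^{-2\beta^\vee}} .
\]
Then $w(c_\beta)=c_{w\beta}$, and for equal parameters $c_\beta$ is the factor in~\eqref{eq:hl}. Define the $K^W$-linear \emph{symmetrizer} $J:K\to K^W$ and, for $\lambda\in X^\vee_+$, the element $P_\lambda$ by
\[
J(f)=\sum_{w\in W}w\Big(f\prod_{\beta\in\phi^+}c_\beta\Big),
\qquad
P_\lambda=\frac{J(x^\lambda)}{W_\lambda(q^{-1})} .
\]
The only property we need is the classical triangularity (see~\cite{Mac71,Mac72}). For completeness we include its proof. As usual, $\mu\le\lambda$ means that $\lambda-\mu$ is a sum of positive coroots.

\begin{lemma}\label{le:triangular}
$J$ maps $\Bbbk[X^\vee]$ to $\Bbbk[X^\vee]^W$, and $P_\lambda-m_\lambda$ is a linear combination of the $m_\mu$ with dominant $\mu<\lambda$. In particular the $P_\lambda$ are a basis of $\Bbbk[X^\vee]^W$, and $J(1)=W(q^{-1})$.
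\end{lemma}

\begin{proof}
View a Laurent polynomial $f$ as a function on the torus with character group $X^\vee$. Then $J(f)$ has at most simple poles. They lie along the hypersurfaces $x^{\beta^\vee}=1$, and $x^{\beta^\vee}=-1$ if $q_{\beta,0}\ne q_{\beta,1}$. By~\eqref{eq:parity} such a hypersurface is fixed pointwise by $s_\beta$. The function $(x^{\beta^\vee}-x^{-\beta^\vee})J(f)$ changes sign under $s_\beta$, so it vanishes there. Hence $J(f)$ has no poles.

For $\beta\in\phi^+$ both $c_\beta$ and $c_{-\beta}$ are power series in $x^{-\beta^\vee}$, with constant terms $1$ and $q_{\beta,0}^{-1}$. So the summand of $J(x^\lambda)$ indexed by $w$ is $q_w^{-1}x^{w\lambda}$ plus lower terms. As $w\lambda\le\lambda$, the lemma follows.
\end{proof}

Put $z^\mu=q_\mu^{-1}x^\mu$. Extending the definitions of the introduction, we write
\begin{equation}\label{eq:coefficients}
q_\lambda P_\lambda=\sum_{\mu\in X^\vee}L_{\lambda\mu}\,z^\mu,
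\qquad
P_\lambda P_\mu=\sum_{\nu\in X^\vee_+}q_{\lambda-\mu-\nu}\,C_{\lambda\mu}^\nu P_\nu .
\end{equation}

\section{Galleries}
\label{sec:galleries}

In this section we recall the galleries and statistics of~\cite{Sch} and state the two theorems for arbitrary parameters.

\begin{definition}
A \emph{type} is a finite sequence $t=(t_1,\dots,t_k)$ in $\Sa\cup\Omega$. A \emph{positively folded gallery} of type $t$ is a sequence $\sigma=(A_0,\dots,A_k)$ in $\EW$ in which each step is of one of the following kinds.
\begin{center}
\begin{tabular}{lllc}
kind & $t_i$ & condition & factor\\ \hline
$\Omega$-step & $g\in\Omega$ & $A_i=A_{i-1}g$ & $1$\\
positive crossing & $s\in\Sa$ & $A_i=A_{i-1}s\succ A_{i-1}$ & $q_s$\\
negative crossing & $s\in\Sa$ & $A_i=A_{i-1}s\prec A_{i-1}$ & $1$\\
fold & $s\in\Sa$ & $A_i=A_{i-1}\succ A_{i-1}s$ & $q_s-1$
\end{tabular}
\end{center}
The product of the factors is $L_\sigma$. The product $C_\sigma$ is formed in the same way, except that a fold contributes $q_s$ if the $s$-wall of $A_i$ is a wall of $\kc$. We say that $\sigma$ goes from $\wt(A_0)$ to $\wt(\sigma):=\wt(A_k)$. The directions of $A_0$ and $A_k$ are denoted by $\iota(\sigma)$ and $\varepsilon(\sigma)$.
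\end{definition}

Let $\Gamma_t(A)$ be the set of positively folded galleries of type $t$ with $A_0=A$, and let $\Gamma^d_t(A)$ be the subset where all $A_i$ are dominant.

Call $t$ \emph{reduced} for $v\in\EW$ if $v=t_1\cdots t_k$ and exactly $l(v)$ entries lie in $\Sa$. This holds for the type of every minimal gallery from $1$ to $v$. From now on $t^\lambda$ denotes any reduced type for $n^\lambda$.

\begin{theorem}\label{th:satake}
Let $\lambda\in X^\vee_+$ and $\mu\in X^\vee$, and let $\sigma$ run through the positively folded galleries of type $t^\lambda$ from $0$ to $\mu$. Then
\[
L_{\lambda\mu}
=\frac{1}{W_\lambda(q)}\sum_\sigma q_{w_0\iota(\sigma)}L_\sigma
=q_{w_\lambda}^{-1}\sum_{\sigma:\ \iota(\sigma)\in W^\lambda}q_{w_0\iota(\sigma)}L_\sigma .
\]
\end{theorem}

For $\mu\in X^\vee_+$ put $\mu^*=-w_0\mu$. This coweight is dominant and has the same stabilizer as $w_0\mu$, so $W^{\mu^*}$ is the set $W^{w_0\mu}$ of the introduction. Set
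\begin{equation}\label{eq:F}
F_{\mu\nu}^w=q_w\sum_{v\in W^{\mu^*}\cap W_\nu w}q_v^{-1}.
\end{equation}

\begin{theorem}\label{th:structure}
Let $\lambda,\mu,\nu\in X^\vee_+$, and let $\sigma$ run through the positively folded galleries of type $t^\mu$ from $\lambda$ to $\nu$ which stay in $\kc$. Then
\[
C_{\lambda\mu}^\nu
=\frac{W_\nu(q^{-1})}{W_\mu(q)}\sum_\sigma q_{w_0\iota(\sigma)}C_\sigma
=q_{w_\mu}^{-1}\sum_\sigma q_{w_0\iota(\sigma)}C_\sigma F_{\mu\nu}^{\varepsilon(\sigma)} .
\]
\end{theorem}

In particular none of these sums depends on the choice of the reduced type. In the last one $\varepsilon(\sigma)\in{}^\nu W$ by lemma~\ref{le:dominant}, so $F_{\mu\nu}^{\varepsilon(\sigma)}\in\mathbb Z[q^{-1}]$. The sum in~\eqref{eq:F} is empty unless $w\in W_\nu W^{\mu^*}$. Theorems~\ref{th:monomial} and~\ref{th:product} are therefore the case $d=1$.

\section{Satake coefficients}
\label{sec:satake}

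In this section we prove the identity~\eqref{eq:key} and deduce theorem~\ref{th:satake}. For any type $t$ put
\[
G_t(A)=\sum_{\sigma\in\Gamma_t(A)}L_\sigma\,z^{\wt(\sigma)} .
\]
Translating galleries gives $G_t(\tau_\mu A)=z^\mu G_t(A)$. Removing the first step gives $G_{(g,t)}(A)=G_t(Ag)$ for $g\in\Omega$. For $s\in\Sa$ it gives
\begin{equation}\label{eq:recursion}
G_{(s,t)}(A)=
\begin{cases}
q_sG_t(As)&\text{if }A\prec As,\\
G_t(As)+(q_s-1)G_t(A)&\text{if }A\succ As.
\end{cases}
\end{equation}

Fix a simple root $\alpha$, let $\Sigma_\alpha$ be the strip $\{0\le\alpha\le1\}$, and abbreviate
\[
r=s_\alpha,\quad a=q_{\alpha,0},\quad b=q_{\alpha,1},\quad y=x^{\alpha^\vee},\quad
\zeta=z^{\alpha^\vee}=y/\sqrt{ab},\quad p=1+b\zeta .
\]
Since $p$ is not in the fixed field $K^r$, we have $K=K^r\oplus K^rp$. Define $D=D_\alpha:K\to K$ to be the $K^r$-linear map which is
\begin{center}
the identity on $K^r$ and multiplication by $\zeta^{-1}$ on $K^rp$.
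\end{center}

\begin{lemma}\label{le:operator}
For all $f\in K$ we have
\[
\text{\rm(i) } af+Df\in K^r,\qquad
\text{\rm(ii) } f+b\zeta Df\in K^rp,\qquad
\text{\rm(iii) } J(Df)=J(f).
\]
\end{lemma}

\begin{proof}
It suffices to check (i) and (ii) on the basis $1,p$. The values in (i) are $a+1$ and $(a+\zeta^{-1})p=a+b+\sqrt{ab}\,(y+y^{-1})$. The values in (ii) are $p$ and $(1+b)p$.

For (iii) note that $c_{-\alpha}=(1-\zeta)p/(1-y^2)$. Thus $f-Df$ is a $K^r$-multiple of
\[
(1-\zeta^{-1})p=\sqrt{ab}\,(y-y^{-1})\,c_{-\alpha}.
\]
As $r$ permutes $\phi^+\cup\{-\alpha\}$, it changes the sign of $(f-Df)\prod_{\beta\in\phi^+}c_\beta$. Hence $J(f-Df)=0$.
\end{proof}

\begin{proposition}\label{pr:strip}
If $A$ lies in $\Sigma_\alpha$, then $G_t(rA)=DG_t(A)$ for every type $t$.
\end{proposition}

\begin{proof}
We use induction on the number of entries of the type. For the empty type the claim is $z^{r\mu}=Dz^\mu$, where $\mu=\wt(A)\in\Sigma_\alpha$. If $\langle\alpha,\mu\rangle=0$, then $r\mu=\mu$ and $z^\mu\in K^r$. If $\langle\alpha,\mu\rangle=1$, then $a=b$ by~\eqref{eq:parity}, so $p=1+y$. Now $x^\mu/(1+y)$ is fixed by $r$, so $z^\mu\in K^rp$ and $Dz^\mu=\zeta^{-1}z^\mu=z^{r\mu}$.

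Assume the claim for $t$. It follows for $(g,t)$ with $g\in\Omega$, because $Ag$ lies in $\Sigma_\alpha$. For $s\in\Sa$ it is enough to show that $E=G_{(s,t)}+G_t$ satisfies $E(rA)=DE(A)$. By~\eqref{eq:recursion},
\begin{equation}\label{eq:E}
E(B)=E(Bs)=G_t(B)+q_sG_t(Bs)\qquad\text{whenever }B\prec Bs .
\end{equation}
Put $f=G_t(A)$, so that $G_t(rA)=Df$. There are three possibilities for the $s$-wall of $A$.

\emph{It is $H_{\beta,m}$ with $\beta\in\phi^+\setminus\{\alpha\}$.} Then $As$ also lies in $\Sigma_\alpha$. Since $r\beta$ is positive, $A\prec As$ holds if and only if $rA\prec rAs$. Apply the induction hypothesis to both terms in~\eqref{eq:E}.

\emph{It is $H_{\alpha,0}$.} Then $As=rA\prec A$, so $E(rA)=E(A)=af+Df$. This lies in $K^r$ by lemma~\ref{le:operator}(i), and is therefore fixed by $D$.

\emph{It is $H_{\alpha,1}$.} Then $As=\tau_{\alpha^\vee}rA\succ A$, so $\zeta E(rA)=E(As)=E(A)=f+b\zeta Df$. This lies in $K^rp$ by lemma~\ref{le:operator}(ii), and therefore $DE(A)=\zeta^{-1}E(A)=E(rA)$.
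\end{proof}

\begin{proof}[Proof of theorem~\ref{th:satake}]
Let $t=t^\lambda$. The gallery of type $t$ without folds which starts at $1$ crosses once each hyperplane separating $1$ from $n^\lambda$. As $n^\lambda$ is dominant, all these crossings are positive, so there is no step at which a first fold could occur. This gallery is thus the only element of $\Gamma_t(1)$, and by lemma~\ref{le:dominant}
\[
G_t(1)=q_{n^\lambda}z^\lambda=q_\lambda q_{w_\lambda}q_{w_0}^{-1}x^\lambda .
\]
An element $w\in W$ lies in $\Sigma_\alpha$ exactly when $l(s_\alpha w)>l(w)$. For any reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_j}$, proposition~\ref{pr:strip} therefore gives
\begin{equation}\label{eq:word}
G_t(w)=D_{\alpha_1}\cdots D_{\alpha_j}G_t(1).
\end{equation}

Consider $G=\sum_{w\in W}q_{w_0w}G_t(w)$. Given $\alpha\in\Delta$, group the terms in pairs $w,rw$ with $w$ in $\Sigma_\alpha$. Such a pair contributes $q_{w_0rw}(a+D)G_t(w)$, which is fixed by $r$. So $G$ is $W$-invariant, and $J(G)=J(1)G=W(q^{-1})G$. On the other hand $J(G)=W(q)J(G_t(1))$ by~\eqref{eq:word} and lemma~\ref{le:operator}(iii). Hence $G=q_{w_0}J(G_t(1))$, that is,
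\begin{equation}\label{eq:main}
\sum_{w\in W}q_{w_0w}\,G_{t^\lambda}(w)=W_\lambda(q)\,q_\lambda P_\lambda .
\end{equation}
The coefficient of $z^\mu$ gives the first formula.

If $s_\alpha\in W_\lambda$, then $D_\alpha$ fixes $G_t(1)$. Applying~\eqref{eq:word} to $uv$ with $u\in W^\lambda$ and $v\in W_\lambda$, we see that
\begin{equation}\label{eq:right}
G_{t^\lambda}(w)\ \text{ depends only on the coset } wW_\lambda .
\end{equation}
Since $q_{w_0uv}=q_{w_0u}q_v^{-1}$, we get $G=W_\lambda(q^{-1})\sum_{u\in W^\lambda}q_{w_0u}G_t(u)$. This gives the second formula.
\end{proof}

\section{Structure constants}
\label{sec:structure}

We now prove theorem~\ref{th:structure} by applying the same identity at the walls of $\kc$. Put $R_t(A)=J(G_t(A))$. Proposition~\ref{pr:strip} and lemma~\ref{le:operator}(iii) show that
\begin{equation}\label{eq:mirror}
R_t(s_\alpha A)=R_t(A)\qquad\text{if $\alpha\in\Delta$ and $A$ lies in $\Sigma_\alpha$.}
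\end{equation}
If $\langle\alpha,\lambda\rangle=0$, then one of $\tau_\lambda w$ and $s_\alpha\tau_\lambda w=\tau_\lambda s_\alpha w$ lies in $\Sigma_\alpha$. So for $\lambda\in X^\vee_+$,
\begin{equation}\label{eq:left}
R_t(\tau_\lambda w)\ \text{ depends only on the coset } W_\lambda w .
\end{equation}

\begin{lemma}\label{le:confined}
For every type $t$ and every dominant $A$ we have
\[
R_t(A)=\sum_{\sigma\in\Gamma^d_t(A)}C_\sigma\,J(z^{\wt(\sigma)}).
\]
\end{lemma}

\begin{proof}
The two sides agree for the empty type, so we compare their recursions in the first step. By linearity $R$ satisfies the same recursion as $G$. So does the right hand side, unless the first entry is some $s\in\Sa$ for which the $s$-wall of $A$ is $H_{\alpha,0}$ with $\alpha\in\Delta$. In that case a gallery staying in $\kc$ must fold, and the fold contributes $q_s$. But then $A$ lies in $\Sigma_\alpha$ and $As=s_\alpha A\prec A$, so~\eqref{eq:mirror} gives
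\[
R_{(s,t)}(A)=R_t(s_\alpha A)+(q_s-1)R_t(A)=q_sR_t(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:structure}]
Let $t=t^\mu=(t_1,\dots,t_k)$. Take~\eqref{eq:main} for $\mu$, multiply by $z^\lambda$ and apply $J$. With~\eqref{eq:left} we obtain
\[
W_\mu(q)\,q_\mu P_\mu\,J(z^\lambda)
=\sum_{w\in W}q_{w_0w}R_t(\tau_\lambda w)
=W_\lambda(q^{-1})\sum_{w\in{}^\lambda W}q_{w_0w}R_t(\tau_\lambda w).
\]
The last sum runs over the dominant generalized alcoves of weight $\lambda$, so lemma~\ref{le:confined} applies. Since $J(z^\kappa)=q_\kappa^{-1}W_\kappa(q^{-1})P_\kappa$ for dominant $\kappa$, the coefficient of $P_\nu$ in $P_\lambda P_\mu$ is
\[
q_{\lambda-\mu-\nu}\,\frac{W_\nu(q^{-1})}{W_\mu(q)}\sum_\sigma q_{w_0\iota(\sigma)}C_\sigma .
\]
This is the first formula.

For the second we read the galleries backwards. The type $t^*=(t_k^{-1},\dots,t_1^{-1})$ is reduced for $(n^\mu)^{-1}=\tau_{\mu^*}w_0w_\mu=n^{\mu^*}$. For $w\in W$ expand
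\[
R_{t^*}(\tau_\nu w)=J(z^\nu G_{t^*}(w))
\]
in the basis $\{J(z^\kappa)\}_{\kappa\in X^\vee_+}$, and let $\gamma(w)$ be the coefficient of $J(z^\lambda)$. By~\eqref{eq:right} and~\eqref{eq:left}, $\gamma$ is constant on the double cosets $W_\nu wW_{\mu^*}$. Evaluate $\sum_{v\in W}q_v^{-1}\gamma(v)$ first by cosets of $W_\nu$ and then by cosets of $W_{\mu^*}=w_0W_\mu w_0$. This yields
\begin{equation}\label{eq:double}
\begin{split}
W_\nu(q^{-1})\sum_{w\in{}^\nu W}q_w^{-1}\gamma(w)
&=W_\mu(q^{-1})\sum_{v\in W^{\mu^*}}q_v^{-1}\gamma(v)\\
&=W_\mu(q^{-1})\sum_{w\in{}^\nu W}q_w^{-1}\gamma(w)F_{\mu\nu}^w .
\end{split}
\end{equation}

Reversal $\sigma=(A_0,\dots,A_k)\mapsto\sigma^*=(A_k,\dots,A_0)$ is a bijection between the positively folded galleries in $\kc$ of types $t$ and $t^*$. It preserves folds and exchanges positive with negative crossings. Inside $\kc$ a positive $s$-crossing multiplies $q_{A_i}$ by $q_s$ and a negative one divides it by $q_s$, while the other steps leave it unchanged. Hence $q_{A_0}C_\sigma=q_{A_k}C_{\sigma^*}$. For $\sigma$ from $\lambda$ to $\nu$, lemma~\ref{le:dominant} turns this into
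\[
q_{w_0\iota(\sigma)}C_\sigma=N\,q_{\varepsilon(\sigma)}^{-1}C_{\sigma^*},
\qquad N=q_{w_0}q_{\nu-\lambda}^2 .
\]
By lemma~\ref{le:confined} for $t^*$, the sum of these terms over all $\sigma$ with a given final direction $w\in{}^\nu W$ is $Nq_w^{-1}\gamma(w)$. So~\eqref{eq:double}, multiplied by $N/W_\mu(q)$, is the second equality of the theorem.
\end{proof}

\section{Spherical Hecke algebra}
\label{sec:hecke}

Theorems~\ref{th:monomial} and~\ref{th:product} are now proved. For arbitrary parameters, \cite{Sch} defines $L_{\lambda\mu}$ and $C_{\lambda\mu}^\nu$ in the spherical Hecke algebra. We finish by showing that those definitions agree with~\eqref{eq:coefficients}. The device of translating far into $\kc$ is taken from the proof of~\cite[lemma 5.2]{Sch}.

The affine Hecke algebra $\EH$ over $\Bbbk$ has a basis $\{T_v\}_{v\in\EW}$, with $T_uT_v=T_{uv}$ when lengths add and $T_s^2=(q_s-1)T_s+q_s$ for $s\in\Sa$ (see~\cite{Lus89}). Put $U_v=q_v^{-1}T_v$ and $\Symo=\sum_{w\in W}T_w$. Then $U_w\Symo=\Symo$ for $w\in W$. The $U_v$ are invertible and lengths of dominant translations add. So there is a homomorphism $\Bbbk[X^\vee]\to\EH$ with $z^\kappa\mapsto U_{\tau_\kappa}$ for dominant $\kappa$, which we omit from the notation. Set $\Sat(f)=f\Symo/W(q)$. The Macdonald basis of the spherical Hecke algebra is
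\[
M_\lambda=\frac{1}{W(q)}\sum_{v\in W\tau_\lambda W}T_v=\frac{\Symo T_{n^\lambda}\Symo}{W(q)W_\lambda(q)},
\qquad\lambda\in X^\vee_+ .
\]
The second expression is the usual formula for a parabolic double coset: $n^\lambda$ is its shortest element, and $W\cap n^\lambda W(n^\lambda)^{-1}=W_\lambda$.

\begin{proposition}[Macdonald's formula]\label{pr:macdonald}
The map $\Sat$ is injective on $\Bbbk[X^\vee]$, and $M_\lambda=\Sat(q_\lambda P_\lambda)$.
\end{proposition}

\begin{proof}
If $A$ has dominant weight $\kappa$, then $U_A=U_{n^\kappa}U_w$ for some $w\in W$. This applies in particular to $\tau_\kappa$, so
\begin{equation}\label{eq:coset}
U_A\Symo=z^\kappa\Symo=q_{n^\kappa}^{-1}\sum_{v\in\tau_\kappa W}T_v .
\end{equation}
These elements are linearly independent for distinct $\kappa$. Any Laurent polynomial has only dominant exponents after multiplication by a suitable monomial, so $\Sat$ is injective.

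If $A$ and $As$ are dominant, then $A\prec As$ is equivalent to $l(As)>l(A)$. By the defining relations, $U_AT_s$ then equals $q_sU_{As}$ if $A\prec As$, and $U_{As}+(q_s-1)U_A$ if $A\succ As$. Also $U_AT_g=U_{Ag}$ for $g\in\Omega$. These are the rules that define $L_\sigma$.

Choose $\kappa$ so far inside $\kc$ that $\tau_\kappa wv$ is dominant for all $w\in W$ and all products $v$ of subwords of $t^\lambda$. The rules above and~\eqref{eq:coset} give $U_{\tau_\kappa w}T_{n^\lambda}\Symo=G_{t^\lambda}(\tau_\kappa w)\Symo$. By~\eqref{eq:coset} and lemma~\ref{le:dominant} we also have $z^\kappa\Symo=\sum_{w\in W}q_{w_0w}U_{\tau_\kappa w}$. Therefore
\[
z^\kappa\,\Symo T_{n^\lambda}\Symo=z^\kappa\sum_{w\in W}q_{w_0w}G_{t^\lambda}(w)\,\Symo .
\]
Cancel $z^\kappa$ and use~\eqref{eq:main}.
\end{proof}

Since $\Symo M_\mu=W(q)M_\mu$, it follows that $M_\lambda M_\mu=q_\lambda P_\lambda M_\mu=\Sat(q_{\lambda+\mu}P_\lambda P_\mu)$. Applying $\Sat$ to~\eqref{eq:coefficients} now gives
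\[
M_\lambda=\sum_{\mu\in X^\vee_+}q_\mu^{-1}L_{\lambda\mu}\,\Sat(m_\mu),
\qquad
M_\lambda M_\mu=\sum_{\nu\in X^\vee_+}q_{\lambda-\nu}^2\,C_{\lambda\mu}^\nu M_\nu .
\]
Moreover $L_{\lambda\mu}=q_{\mu-w\mu}L_{\lambda,w\mu}$ for $w\in W$, because $P_\lambda$ is invariant. These are the equations by which the coefficients are defined in~\cite[section 3]{Sch}. Thus theorems~\ref{th:satake} and~\ref{th:structure} give \cite[theorems 4.4 and 4.10]{Sch} for all parameters.

\end{document}
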